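\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bf Laplacian eigenvalues with a large negative Robin parameter\\ and an arbitrary bounded coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Laplacian in a smooth bounded domain of $\RR^d$ with the attractive Robin condition $\partial_\nu u=\alpha pu$, where $p$ is any bounded measurable function and $\alpha\to+\infty$. For $d\le3$ we prove that the individual eigenvalues are always described by an explicit Schr\"odinger operator on the boundary. For $d\ge4$ this holds for continuous $p$ and for Lipschitz patches but fails in general, while a relativistic Schr\"odinger operator works for all $p$ and all $d$. We also find the exact exponential rates of decay and of tunneling. They are given by a metric that allows shortcuts through the domain.
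\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded connected open set with a $C^4$-smooth boundary $S$ and outer unit normal $\nu$. For a real-valued $p\in L^\infty(S)$ and $\alpha>0$, let $Q_\alpha$ be the Laplacian in $L^2(\Omega)$ with the Robin condition $\partial_\nu u=\alpha pu$. It is the self-adjoint operator of the form
\[
q_\alpha(u)=\int_\Omega|\nabla u|^2\,dx-\alpha\int_S p\,u^2\,ds,\qquad u\in H^1(\Omega).
\]
The boundary attracts where $p>0$. We assume that this happens on a set of positive measure, and we rescale $\alpha$ so that $\esssup p=1$. The problem is to describe the eigenvalues $E_1(Q_\alpha)\le E_2(Q_\alpha)\le\dots$ as $\alpha\to+\infty$.

The case $p\equiv1$ is well understood. The leading term $-\alpha^2$ goes back to Lacey, Ockendon, Sabina \cite{los} and Levitin, Parnovski \cite{LP}. The curvature term was found in the plane by Pankrashkin \cite{P13} and Exner, Minakov, Parnovski \cite{emp}. Helffer, Kachmar \cite{HK} obtained full expansions at a non-degenerate curvature maximum, and Pankrashkin, Popoff \cite{PP} constructed an effective Schr\"odinger operator on $S$ in all dimensions. Helffer, Kachmar, Raymond \cite{HKR} showed that in the plane a boundary operator even captures the exponentially small tunneling effect. For non-smooth boundaries see \cite{HP,kobp,DP,P26}.

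Much less is known for variable $p$. The leading term of $E_1(Q_\alpha)$ for smooth $p$ is contained in \cite{LP}. Eigenvalue sums were studied by Frank, Laptev \cite{FL} and Frank, Geisinger \cite{FG}, and an optimization problem for the coefficient by Exner, Kova\v r\'ik \cite{EK}. The question of detailed asymptotics for non-constant $p$ was raised by Pankrashkin \cite{P}. He answered it when $d=2$ and $p$ is the indicator function of an arc: the effective operator then lives on the arc and has Dirichlet conditions. We know of no effective operator for other coefficients. In this paper we treat every $p\in L^\infty(S)$ in every dimension.

Put $m:=d-1$, and let $D\ge0$ be the Laplace--Beltrami operator on $S$. Let $k_1,\dots,k_m$ be the principal curvatures, positive for a ball, and write $H:=\sum k_j$ and $|k|^2:=\sum k_j^2$. Our two effective operators in $L^2(S)$ are
\begin{align}
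L_\alpha&:=D+2\alpha^2(1-p)-\alpha H-\tfrac12|k|^2,\label{L}\\
R_\alpha&:=2\alpha\big(\sqrt{\alpha^2+D}-\alpha\big)+2\alpha^2(1-p)-\alpha H-\tfrac12|k|^2.\label{R}
\end{align}
To measure the errors we set
\begin{equation}\label{ell}
h_\alpha:=\esssup_S\big(H-\alpha(1-p)\big),\quad c_0:=1+\tfrac12\max|k|^2,\quad
\ell_n:=E_n(L_\alpha)+\alpha h_\alpha+c_0\ge1.
\end{equation}
Thus $\ell_n$ is the height of $E_n(L_\alpha)$ above an explicit lower bound of the potential. If $p=\one_\Gamma$, then $h_\alpha=\esssup_\Gamma H$ for large $\alpha$, and $\ell_n$ is the scale on which the errors are measured in \cite{P}. The main results are as follows.
\begin{itemize}
\item For $d=2,3$, every $p\in L^\infty(S)$ and every fixed $n$ one has
\begin{equation}\label{main}
E_n(Q_\alpha)=-\alpha^2+E_n(L_\alpha)+o(\ell_n).
\end{equation}
The remainder estimate is explicit, and uniform in $n$ and $p$ (Theorem~\ref{thm-eff}).
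\item For $d\ge4$, formula \eqref{main} holds if $p$ is continuous or is the indicator function of a Lipschitz patch. It fails for some indicator functions, and changing the constant $2$ in \eqref{L} does not help (Theorem~\ref{thm-no}).
\item With $R_\alpha$ in place of $L_\alpha$, formula \eqref{main} holds for all $p$ and all $d$ (Theorem~\ref{thm-rel}).
\item For a symmetric double well, in any dimension and with no regularity of $p$, one has $E_2(Q_\alpha)-E_1(Q_\alpha)=e^{-\alpha(\varrho_{12}+o(1))}$ (Theorem~\ref{thm-tun}). For continuous $p$, the number $\varrho_{12}$ is the distance between the wells when a unit of length costs $1$ in $\Omega$ and $\sqrt{1-p_+^2}$ along $S$. In general the boundary operator $L_\alpha$ does not give this rate.
\end{itemize}
Explicit expansions follow for typical coefficients (Theorems~\ref{thm-max} and~\ref{thm-patch}). We do not claim that our remainders are optimal, and we do not compute the tunneling prefactor.

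The difficulty is that $p$ may vary on the scale $1/\alpha$ of the boundary layer, and on all smaller scales, so the variables cannot be separated. Freezing the coefficient would suggest the potential $\alpha^2(1-p^2)$, which is wrong for rough $p$. Formula \eqref{main} holds for $m\le2$ because the Green function of $\RR^m$ then diverges at low energy. This forces the low eigenfunctions to be small at every strong obstacle, whatever its shape. For $m\ge3$ each obstacle keeps its own capacity, and the capacities of the two problems differ.

The paper is organized as follows. In Section~\ref{sec2} we use tubular coordinates to compare the Dirichlet-to-Neumann form with $\sqrt{\mu^2+D}$. In Section~\ref{sec3} we deduce the result for $R_\alpha$. The duality between the Robin and Dirichlet-to-Neumann problems is classical \cite{AM}, the relativistic operator appears for the half-space in \cite{FL}, and related comparisons are given in \cite{GKLP}. Section~\ref{sec4} contains the central step, the passage from $R_\alpha$ to $L_\alpha$. It combines the variational formula for parallel sums \cite{AD} with the positivity of the heat kernel. In Section~\ref{sec5} we study the decay of the ground state. The models here are the results of Agmon \cite{Ag}, Simon \cite{S84} and Helffer, Sj\"ostrand \cite{HS} for Schr\"odinger operators. Section~\ref{sec6} contains the explicit expansions, the counterexample for $d\ge4$ and the tunneling theorem.

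\section{Tubular coordinates and the boundary form}\label{sec2}

All functions are real-valued. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(S)$, and $\|\cdot\|_\Omega$ is the norm of $L^2(\Omega)$. Unless indicated otherwise, constants depend only on $\Omega$ and $\|p\|_\infty$.

For small $t_0>0$ the map $(s,t)\mapsto s-t\nu(s)$ identifies $S\times[0,t_0]$ with a collar of $S$ in $\overline\Omega$. The Euclidean metric becomes $dt^2+g_t$, and
\[
dx=J\,ds\,dt,\qquad J:=\prod_j(1-tk_j),\qquad H_t:=-\partial_t\log J=H+t|k|^2+\cO(t^2).
\]
For some $c_1>0$ one has
\begin{equation}\label{metric}
e^{-2c_1t}|\nabla_Sw|^2\le|\nabla_Sw|^2_{g_t}\le e^{2c_1t}|\nabla_Sw|^2 .
\end{equation}
By a \emph{cutoff} we mean a smooth function $\chi(t)$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ for $t\ge t_0/2$, such that $\sqrt{1-\chi^2}$ is also smooth. Integration along the normals gives, for $f\in L^\infty(S)$ and $u,v\in H^1(\Omega)$,
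\begin{equation}\label{trace}
\int_Sfuv\,ds=\int_\Omega f(s)\big[(\chi H_t-\chi')uv-\chi\,\partial_t(uv)\big]dx .
\end{equation}
Take $f=p_+:=\max\{p,0\}$ and put $b:=p_+(s)\chi(t)$. Since $2\alpha b|v\,\partial_tv|\le|\nabla v|^2+\alpha^2b^2v^2$, we obtain for any bounded $p\le 1$
\begin{equation}\label{rough}
q_\alpha(v)\ge-\int_\Omega\big(\alpha^2b^2+C_\chi\alpha\big)v^2\,dx .
\end{equation}

For $\mu>0$ and $f\in H^{1/2}(S)$ define
\[
N_\mu(f):=\min\big\{\|\nabla u\|_\Omega^2+\mu^2\|u\|_\Omega^2:\ u|_S=f\big\},\qquad K_\mu:=\sqrt{\mu^2+D}-\mu .
\]
Expressions such as $\langle f,K_\mu f\rangle$ are understood as quadratic forms. From $K_\mu=D\big(\sqrt{\mu^2+D}+\mu\big)^{-1}$ we see that
\begin{equation}\label{KK}
K_{\mu'}\le K_\mu\le\frac{\mu'}{\mu}K_{\mu'}\qquad\text{for }0<\mu\le\mu'.
\end{equation}

\begin{proposition}\label{prop-dn}
Let $B_0:=\frac14H^2-\frac12|k|^2$. For all large $\mu$ and all $f\in H^{1/2}(S)$,
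\[
\Big|N_\mu(f)-\Big\langle f,\Big(K_\mu+\mu-\frac H2+\frac{B_0}{2\mu}\Big)f\Big\rangle\Big|\le\frac C\mu\langle f,K_\mu f\rangle+\frac C{\mu^2}\|f\|^2 .
\]
\end{proposition}

\begin{proof}
In the collar put $\Phi:=e^{-\mu t}J^{-1/2}$. Then $\Phi^2dx=e^{-2\mu t}ds\,dt$, and $\partial_\nu\Phi=\mu-H/2$ on $S$. Since $\Delta=\partial_t^2-H_t\partial_t+\Delta_{g_t}$, we have
\[
B:=\mu^2-\frac{\Delta\Phi}{\Phi}=\frac{H_t^2}4-\frac{\partial_tH_t}2-J^{1/2}\Delta_{g_t}J^{-1/2}=B_0+\cO(t),
\]
and $B$ does not depend on $\mu$. If $u=\Phi w$ is supported in $\{t\le t_0/2\}$ and has trace $f$, an integration by parts gives
\begin{multline}\label{subst}
\|\nabla u\|_\Omega^2+\mu^2\|u\|_\Omega^2=\int_S\Big(\mu-\frac H2\Big)f^2ds\\
+\iint e^{-2\mu t}\big(|\partial_tw|^2+|\nabla_Sw|^2_{g_t}+Bw^2\big)ds\,dt .
\end{multline}
We extend $w$ by zero to $S\times(0,\infty)$. We have the Hardy inequality
\[
\iint e^{-2\mu t}|w-f|^2\le\mu^{-2}\iint e^{-2\mu t}|\partial_tw|^2
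\]
and the bound $|w^2-f^2|\le\mu^{-1}f^2+(1+\mu)|w-f|^2$. Hence, for any bounded $\widetilde B=B_0+\cO(t)$,
\begin{equation}\label{pot}
\Big|\iint e^{-2\mu t}\widetilde Bw^2-\frac1{2\mu}\int_SB_0f^2\Big|\le\frac C{\mu^2}\|f\|^2+\frac C\mu\iint e^{-2\mu t}|\partial_tw|^2 .
\end{equation}
Denote $e_\mu(w):=\iint e^{-2\mu t}(|\partial_tw|^2+|\nabla_Sw|^2)$. An expansion in the eigenfunctions of $D$ shows that the minimum of $e_\mu(w)$ over all $w$ with trace $f$ equals $\langle f,K_\mu f\rangle$. It is attained at $w=e^{-tK_\mu}f$. By \eqref{metric}, the gradient part of \eqref{subst} lies between $e_{\mu+c_1}(w)$ and $e_{\mu-c_1}(w)$.

For the lower bound, let $u\in H^1(\Omega)$ have trace $f$. Let $\chi_1$ be a cutoff, $\chi_2:=\sqrt{1-\chi_1^2}$, and $I:=\chi_1'^2+\chi_2'^2=\cO(t)$. Then
\[
\|\nabla u\|_\Omega^2+\mu^2\|u\|_\Omega^2=\sum_{j=1,2}\int_\Omega\big(|\nabla(\chi_ju)|^2+(\mu^2-I)(\chi_ju)^2\big)dx .
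\]
The term with $j=2$ is non-negative for large $\mu$. To the term with $j=1$ we apply \eqref{subst}, and then \eqref{pot} with $\widetilde B=B-I$. This gives
\[
N_\mu(f)\ge\Big\langle f,\Big(\mu-\frac H2+\frac{B_0}{2\mu}-\frac C{\mu^2}\Big)f\Big\rangle+\Big(1-\frac C\mu\Big)\langle f,K_{\mu+c_1}f\rangle .
\]

For the upper bound take $u=\Phi\chi_1w$ with $w:=e^{-tK_{\mu-c_1}}f$. As $\|w(\cdot,t)\|\le\|f\|$ and $\chi_1'$ vanishes near $0$, we have
\[
e_{\mu-c_1}(\chi_1w)\le(1+\mu^{-1})\langle f,K_{\mu-c_1}f\rangle+Ce^{-c\mu}\|f\|^2 .
\]
Now use \eqref{subst} and \eqref{pot} again. In both bounds, \eqref{KK} allows us to replace $K_{\mu\pm c_1}$ by $K_\mu$.
\end{proof}

\begin{lemma}\label{lem-dual}
Let $\sigma_n(\mu)$ be the $n$-th min-max value in $L^2(S)$ of the form $N_\mu(f)-\alpha\langle f,pf\rangle$. Then $E_n(Q_\alpha)<-\mu^2$ if and only if $\sigma_n(\mu)<0$.
\end{lemma}

\begin{proof}
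Suppose that $q_\alpha+\mu^2\|\cdot\|_\Omega^2$ is negative definite on a subspace. This form is positive on $H^1_0(\Omega)$, so the trace map is injective on the subspace. The boundary form is negative definite on the image. Conversely, the minimizer in $N_\mu(f)$ depends linearly on $f$, and it lifts negative subspaces to negative subspaces.
\end{proof}

\section{Effective operator in all dimensions}\label{sec3}

We shift both effective operators by $\alpha h_\alpha+c_0$. Their common potential becomes
\[
U:=2\alpha^2(1-p)+\alpha(h_\alpha-H)+c_0-\tfrac12|k|^2 .
\]
By \eqref{ell} one has $\min H\le h_\alpha\le\max H$ and $\alpha^2(1-p)+\alpha(h_\alpha-H)\ge0$. So for $\alpha\ge1$,
\begin{equation}\label{U}
\max\big\{1,\ \alpha^2(1-p),\ \alpha|h_\alpha-H|\big\}\le U\le2\alpha^2(1-p)+C\alpha\le C\alpha^2 .
\end{equation}
We have $\ell_n=E_n(D+U)$, and we put
\[
r_n:=E_n(2\alpha K_\alpha+U)=E_n(R_\alpha)+\alpha h_\alpha+c_0 .
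\]
The identity $2\alpha K_\alpha=D-K_\alpha^2$ shows that $1\le r_n\le\ell_n$.

\begin{lemma}\label{lem-small}
For each fixed $n$ one has $\ell_n=o(\alpha^2)$.
\end{lemma}

\begin{proof}
Let $\eps>0$. The set $\{1-p<\eps\}$ has positive measure, so it supports $n$ orthonormal functions. Approximate them in $L^2(S)$ by $H^1$-functions. This gives an $n$-dimensional subspace of $H^1(S)$, independent of $\alpha$, on which $\langle f,(1-p)f\rangle\le2\eps\|f\|^2$. Hence $\ell_n\le4\eps\alpha^2+\cO(\alpha)$.
\end{proof}

\begin{theorem}[Relativistic effective operator]\label{thm-rel}
Let $d\ge2$. There are $C,\delta_0>0$, depending only on $\Omega$ and $\|p\|_\infty$, such that for all $n\in\NN$ and $\alpha\ge1$ with $r_n\le\delta_0\alpha^2$ one has
\[
\big|E_n(Q_\alpha)+\alpha^2-E_n(R_\alpha)\big|\le C\Big(\frac1\alpha+\frac{r_n}{\alpha^2}\Big)r_n .
\]
For fixed $n$ the right-hand side is $o(r_n)$. In particular $E_n(Q_\alpha)=-\alpha^2+o(\alpha^2)$.
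\end{theorem}

\begin{proof}
The assumption forces $\alpha\ge\delta_0^{-1/2}$, so $\alpha$ is large. Write $h=h_\alpha$. For $0\le y\le2\delta_0\alpha^2$ put
\[
\mu:=\sqrt{\alpha^2+\alpha h+c_0-y},\qquad\theta:=\alpha^{-1}+y\alpha^{-2}.
\]
Then $\mu-\alpha=\cO(\alpha\theta)$, and more precisely $\mu-\alpha=\frac h2+\cO\big(\frac{1+y}\alpha\big)$. Therefore
\[
2\alpha(\mu-\alpha)=\mu^2-\alpha^2-(\mu-\alpha)^2=\alpha h+c_0-y-\tfrac14h^2+\cO\big(\theta(1+y)\big).
\]
It follows that
\[
2\alpha\Big(\mu-\frac H2+\frac{B_0}{2\mu}-\alpha p\Big)=U-y+\frac{H^2-h^2}4+\cO\big(\theta(1+y)\big).
\]
By \eqref{U} the right-hand side equals $U-y+\cO\big(\theta(U+y)\big)$. Proposition~\ref{prop-dn} and \eqref{KK} now give
\[
\Big|2\alpha\big(N_\mu(f)-\alpha\langle f,pf\rangle\big)-\big\langle f,(2\alpha K_\alpha+U-y)f\big\rangle\Big|\le C\theta\big\langle f,(2\alpha K_\alpha+U+y)f\big\rangle .
\]
For small $\delta_0$ we have $C\theta<1$, and the min-max principle yields
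\[
\big|2\alpha\sigma_n(\mu)-(r_n-y)\big|\le C\theta(r_n+y).
\]
Take $y=(1\pm\eps)r_n$ with $\eps:=7C(\alpha^{-1}+r_n\alpha^{-2})$, which is less than $1$ for small $\delta_0$. The right-hand side is then smaller than $\eps r_n$. So $\sigma_n(\mu)$ is negative for the upper sign and positive for the lower one. By Lemma~\ref{lem-dual},
\[
(1-\eps)r_n\le E_n(Q_\alpha)+\alpha^2+\alpha h+c_0\le(1+\eps)r_n ,
\]
which is the estimate. The last claims follow from Lemma~\ref{lem-small}.
\end{proof}

\section{Reduction to a Schr\"odinger operator on $S$}\label{sec4}

It remains to compare $r_n$ with $\ell_n$. The usual non-relativistic limit does not apply, because $U$ is of order $\alpha^2$ and has no regularity. We compare resolvents instead. In this section $\lambda\ge1$, and $\delta:=\lambda\alpha^{-2}$ is small. Denote
\begin{gather*}
X_0:=(D+\lambda)^{-1},\qquad X_1:=(2\alpha K_\alpha+\lambda)^{-1},\qquad G_j:=(X_j^{-1}+U)^{-1},\\
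T:=(2\alpha)^{-1}(\alpha^2+D)^{-1/2}=\frac1{2\sqrt\pi\,\alpha^2}\int_0^\infty\sigma^{-1/2}e^{-\sigma}e^{-\sigma\alpha^{-2}D}\,d\sigma .
\end{gather*}
The operators $G_0$ and $T$ preserve positivity, and $\|T\|\le\frac12\alpha^{-2}$. Finally, put
\[
\Xi:=\sup\big\{\lambda\langle F,TF\rangle:\ F=UG_0\psi,\ \psi\ge0,\ \|\psi\|=1\big\}.
\]

\begin{lemma}\label{lem-res}
One has $\|G_1-G_0\|\le(\delta+2\Xi)/\lambda$. Moreover, if $\|\psi\|=1$ and $F=UG_0\psi$, then
\begin{equation}\label{apriori}
\langle F,U^{-1}F\rangle\le1/\lambda,\qquad\langle F,X_0F\rangle\le4/\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi>0$ be an eigenvalue of $D$, and let $\varkappa:=\sqrt{\alpha^2+\xi}-\alpha$, so that $\xi-2\alpha\varkappa=\varkappa^2$. The corresponding eigenvalue of $X_1-X_0$ is
\[
\frac{\varkappa^2}{(2\alpha\varkappa+\lambda)(\xi+\lambda)}\le\frac{\varkappa}{2\alpha\xi}\le\frac1{2\alpha\sqrt{\alpha^2+\xi}} .
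\]
On the kernel of $D$ the difference vanishes. So $0\le X_1-X_0\le T$, and $G_1\ge G_0$. Completing the square gives
\begin{equation}\label{par}
\langle\psi,G_j\psi\rangle=\min_{F\in L^2(S)}\Big[\big\langle\psi-F,X_j(\psi-F)\big\rangle+\langle F,U^{-1}F\rangle\Big],
\end{equation}
and the minimum is attained at $F=UG_j\psi$. For $j=0$ the left-hand side is at most $1/\lambda$. Together with $\|X_0\|\le1/\lambda$ and the triangle inequality, this proves \eqref{apriori}.

Now insert $F=UG_0\psi$ into \eqref{par} with $j=1$. We obtain
\[
\langle\psi,(G_1-G_0)\psi\rangle\le\big\langle\psi-F,T(\psi-F)\big\rangle\le\alpha^{-2}+2\langle F,TF\rangle .
\]
The last term does not decrease if $\psi$ is replaced by $|\psi|$.
\end{proof}

The next lemma is the only place in the proof of \eqref{main} where the dimension matters.

\begin{lemma}\label{lem-low}
If $d=2$, then $\Xi\le C\sqrt\delta\,|\log\delta|$. If $d=3$, then $\Xi\le C|\log\delta|^{-1/2}$.
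\end{lemma}

\begin{proof}
We use the two-sided Gaussian bounds for the kernel $P_\tau$ of $e^{-\tau D}$, see \cite{SC}. On each component of $S$ and for all $\tau>0$ they read
\[
c\min\{\tau,1\}^{-m/2}e^{-\dist(x,y)^2/(c\tau)}\le P_\tau(x,y)\le C\min\{\tau,1\}^{-m/2}e^{-\dist(x,y)^2/(C\tau)} .
\]
With $\Lambda:=C/c\ge1$ they imply $P_\tau\le C'(\tau'/\tau)^{m/2}P_{\Lambda\tau'}$ for $0<\tau\le\tau'\le1$.

Let $F$ be as in the definition of $\Xi$, and let $A(\tau):=\langle F,e^{-\tau D}F\rangle$. The function $A$ is non-increasing. Since $F\ge0$, the kernel inequality gives
\begin{equation}\label{doubling}
A(\tau)\le C(\tau'/\tau)^{m/2}A(\tau')\qquad\text{for }0<\tau\le\tau'\le1 .
\end{equation}
Let $\sigma\in(0,1]$ and $I:=\int_1^{1/\delta}z^{-m/2}dz$. By \eqref{apriori} and \eqref{doubling},
\[
\frac4\lambda\ge\int_0^\infty e^{-\lambda\tau'}A(\tau')\,d\tau'\ge e^{-1}\int_{\alpha^{-2}}^{1/\lambda}A(\tau')\,d\tau'\ge c\,\alpha^{-2}\sigma^{m/2}I\,A(\sigma\alpha^{-2}).
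\]
On the other hand, \eqref{U} and \eqref{apriori} give $A(\tau)\le\|F\|^2\le C\alpha^2/\lambda$. Thus
\[
A(\sigma\alpha^{-2})\le C\alpha^2\lambda^{-1}\min\{1,\sigma^{-m/2}I^{-1}\}.
\]
As $A$ is non-increasing, the integral formula for $T$ yields
\[
\lambda\langle F,TF\rangle\le\frac{C\lambda}{\alpha^2}\int_0^1\sigma^{-1/2}A(\sigma\alpha^{-2})\,d\sigma\le C\int_0^1\sigma^{-1/2}\min\{1,\sigma^{-m/2}I^{-1}\}\,d\sigma .
\]
For $m=1$ the last integral equals $2(1+\log I)/I$, and $I=2(\delta^{-1/2}-1)$. For $m=2$ it is at most $4I^{-1/2}$, and $I=|\log\delta|$.
\end{proof}

In higher dimensions we need a weak regularity assumption. We call $p$ \emph{tame} if for every $\eps>0$ there is an open set $Z\subset S$ with Lipschitz boundary such that
\[
1-p\le\eps\ \text{ a.e. outside }Z,\qquad\essinf_Z(1-p)>0 .
\]
Continuous functions are tame, and so are indicator functions of open sets with Lipschitz boundary.

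\begin{lemma}\label{lem-tame}
Let $d\ge2$ and let $p$ be tame. Then $\Xi\to0$ as $\delta\to0$, uniformly in $\lambda\ge1$.
\end{lemma}

\begin{proof}
We follow the way in which Davies \cite{Da} derives boundary decay from a Hardy inequality. Fix $\eps$ and $Z$. Constants in this proof may depend on $Z$ and $\essinf_Z(1-p)$ if they carry the subscript $Z$. Put
\[
\rho:=\alpha^{-1}+\min\{1,\dist(\cdot,Z)\},\qquad\cE(f):=\|\nabla_Sf\|^2+\langle f,(U+\lambda)f\rangle .
\]
We claim that
\begin{equation}\label{hardy}
\|f/\rho\|^2\le C_Z\,\cE(f),\qquad f\in H^1(S).
\end{equation}
By \eqref{U} we have $U\ge c_Z\alpha^2$ on $Z$. After a partition of unity and a bi-Lipschitz flattening of $\partial Z$, the claim therefore reduces to
\[
\int_0^\infty\frac{f^2\,dz}{(z+\alpha^{-1})^2}\le C\int_\RR\big(f'^2+\alpha^2\one_{z<0}f^2\big)dz .
\]
This follows from Hardy's inequality for $f-f(0)$ and from $\alpha f(0)^2\le\int_{-\infty}^0(f'^2+\alpha^2f^2)\,dz$.

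Choose $\gamma\in(0,1)$ with $\gamma^2C_Z\le\frac12$, and put $w:=(\alpha\rho)^{-\gamma}$. Then $w=1$ on $Z$ and $|\nabla_Sw|\le\gamma w/\rho$. Let $\|\psi\|=1$ and $g:=G_0\psi$. Testing the equation for $g$ with $w^2g$ and using \eqref{hardy}, we find
\[
\cE(wg)=\langle\psi,w^2g\rangle+\|g\nabla_Sw\|^2\le\|w^2g\|+\tfrac12\cE(wg).
\]
Furthermore $w^2=\delta^\gamma(\lambda\rho^2)^{-\gamma}\le\delta^\gamma(1+\lambda^{-1}\rho^{-2})$, so that
\[
\|w^2g\|^2\le(1+C_Z)\,\delta^\gamma\lambda^{-1}\cE(wg).
\]
The two inequalities give $\int_ZUg^2\le\cE(wg)\le4(1+C_Z)\delta^\gamma/\lambda$. Outside $Z$ we have $U\le2\eps\alpha^2+C\alpha$. By \eqref{apriori}, the function $F=Ug$ therefore satisfies
\[
\lambda\langle F,TF\rangle\le\lambda\alpha^{-2}\|F\|^2\le C'_Z\delta^\gamma+2\eps+C/\alpha .
\]
Since $1/\alpha\le\sqrt\delta$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{theorem}[Effective operator]\label{thm-eff}
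There is $\delta_0>0$ such that for all $n\in\NN$ and $\alpha\ge1$ with $\delta:=\ell_n\alpha^{-2}\le\delta_0$ one has
\[
\big|E_n(Q_\alpha)+\alpha^2-E_n(L_\alpha)\big|\le\omega(\delta)\,\ell_n ,
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $d=2$, $p$ is arbitrary, and $\omega(\delta)=C\sqrt\delta\,|\log\delta|$;
\item[(ii)] $d=3$, $p$ is arbitrary, and $\omega(\delta)=C|\log\delta|^{-1/2}$;
\item[(iii)] $d\ge2$, $p$ is tame, and $\omega$ is a function, depending on $\Omega$ and $p$, with $\omega(\delta)\to0$ as $\delta\to0$.
\end{enumerate}
The constants $C$ and $\delta_0$ depend only on $\Omega$ and $\|p\|_\infty$. In each case \eqref{main} holds for every fixed $n$.
\end{theorem}

\begin{proof}
Take $\lambda=\ell_n$. The $n$-th largest eigenvalues of $G_1$ and $G_0$ are $(r_n+\ell_n)^{-1}$ and $(2\ell_n)^{-1}$. By Lemma~\ref{lem-res} they differ by at most $(\delta+2\Xi)/\ell_n$. Hence
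\[
0\le E_n(L_\alpha)-E_n(R_\alpha)=\ell_n-r_n\le4(\delta+2\Xi)\,\ell_n .
\]
The error in Theorem~\ref{thm-rel} is at most $C\sqrt\delta\,\ell_n$, because $r_n\le\ell_n$ and $1/\alpha\le\sqrt\delta$. It remains to apply Lemmas~\ref{lem-low}, \ref{lem-tame} and~\ref{lem-small}.
\end{proof}

\section{Exponential decay of the ground state}\label{sec5}

Here $d\ge2$ and $p$ are again arbitrary. As is usual for measurable coefficients (see e.g.\ \cite{No}), we define the relevant distance by duality. Let $\cA$ be the class of Lipschitz functions $\phi$ on $\overline\Omega$ with
\[
|\nabla\phi|\le1\ \text{ a.e. in }\Omega,\qquad|\nabla_S\phi|^2\le1-p_+^2\ \text{ a.e. on }S ,
\]
and put
\[
\varrho(x,y):=\sup_{\phi\in\cA}\big(\phi(x)-\phi(y)\big).
\]
The functions in $\cA$ are uniformly Lipschitz. The class is closed under $\phi\mapsto c\pm\phi$, maxima, minima and uniform limits. So $\varrho$ is a continuous pseudometric, and $\varrho(\cdot,Y)\in\cA$ for every non-empty set $Y\subset\overline\Omega$.

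If $p$ is continuous, then $\varrho(x,y)$ is the infimum of the lengths of Lipschitz paths from $x$ to $y$ in $\overline\Omega$, taken with weight $1$ in $\Omega$ and weight $\sqrt{1-p_+^2}$ on $S$. Indeed, this path distance belongs to $\cA$ as a function of $x$, and the increment of any $\phi\in\cA$ along a path is at most the weighted length.

The set of \emph{wells} $W$ consists of the points of $S$ in every neighborhood of which the essential supremum of $p$ is $1$. It is compact and non-empty. On every compact subset of $S\setminus W$ one has $\esssup p<1$.

Let $u_\alpha\ge0$ be the $L^2$-normalized ground state of $Q_\alpha$, and let $\phi_\alpha:=-\alpha^{-1}\log u_\alpha$.

\begin{lemma}\label{lem-comp}
All eigenfunctions of $Q_\alpha$ are continuous on $\overline\Omega$, and $u_\alpha>0$ there. Every sequence $\alpha\to+\infty$ has a subsequence along which $\phi_\alpha$ converges uniformly to a Lipschitz function $\phi_\infty$ with $\min\phi_\infty=0$.
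\end{lemma}

\begin{proof}
By \eqref{trace} with $f=p$, the boundary term of $q_\alpha$ can be written as a volume integral. After an even reflection in $t$, each eigenfunction thus solves a uniformly elliptic equation in divergence form across $S$. The coefficients are bounded and measurable. For $u_\alpha$, those of first order are $\cO(\alpha)$ and that of order zero is $\cO(\alpha^2)$. We dilate by the factor $\alpha$ and use the local H\"older estimate and the Harnack inequality for such equations \cite[Theorems 8.20 and 8.24]{GT}. They give continuity, positivity, and $u_\alpha(x)\le Cu_\alpha(y)$ for $|x-y|\le1/\alpha$. Consequently
\[
|\phi_\alpha(x)-\phi_\alpha(y)|\le C\big(|x-y|+\alpha^{-1}\big),\qquad|\Omega|^{-1/2}\le\max u_\alpha\le C\alpha^{d/2}.
\]
The Arzel\`a--Ascoli argument finishes the proof.
\end{proof}

For $f\in H^1(\Omega)\cap L^\infty(\Omega)$, testing the eigenvalue equation with $u_\alpha f^2$ gives
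\begin{equation}\label{gs}
q_\alpha(u_\alpha f)-E_1(Q_\alpha)\|u_\alpha f\|_\Omega^2=\int_\Omega u_\alpha^2|\nabla f|^2dx .
\end{equation}
Recall that $E_1(Q_\alpha)=-\alpha^2+o(\alpha^2)$. In the next two propositions, $\phi_\infty$ is any limit from Lemma~\ref{lem-comp}, and $\alpha$ runs through the corresponding subsequence.

\begin{proposition}\label{prop-low}
One has $\phi_\infty\in\cA$.
\end{proposition}

\begin{proof}
For Lipschitz $\eta$, formula \eqref{gs} with $f=\eta/u_\alpha$ reads
\begin{equation}\label{gs2}
\big\|\eta\nabla\phi_\alpha+\alpha^{-1}\nabla\eta\big\|_\Omega^2=\alpha^{-2}\big(q_\alpha(\eta)-E_1(Q_\alpha)\|\eta\|_\Omega^2\big).
\end{equation}
For a fixed $\eta\in C_c^\infty(\Omega)$ this gives $\|\eta\nabla\phi_\alpha\|_\Omega\to\|\eta\|_\Omega$. By weak lower semicontinuity, $\|\eta\nabla\phi_\infty\|_\Omega\le\|\eta\|_\Omega$. Hence $|\nabla\phi_\infty|\le1$ a.e.\ in $\Omega$.

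Now let $\varkappa>0$ and $f\in C^1(S)$, and take $\eta:=f(s)\chi(t)\sqrt{2\varkappa\alpha}\,e^{-\varkappa\alpha t}$ with a cutoff $\chi$. The right-hand side of \eqref{gs2} tends to $\int_S(1+\varkappa^2-2\varkappa p)f^2ds$. On the left we keep only the components tangent to the surfaces $\{t=\mathrm{const}\}$. The tangential part of $\nabla\eta$ is bounded in $L^2(\Omega)$, so
\[
\limsup\int_\Omega\eta^2|\nabla_S\phi_\alpha|_{g_t}^2\,dx\le\int_S(1+\varkappa^2-2\varkappa p)f^2\,ds .
\]
The averages
\[
\overline\phi_\alpha(s):=\int_0^{\alpha^{-1/2}}2\varkappa\alpha\,e^{-2\varkappa\alpha t}\phi_\alpha(s,t)\,dt
\]
converge uniformly to $\phi_\infty|_S$. By Jensen's inequality, $\limsup\|f\nabla_S\overline\phi_\alpha\|^2$ obeys the same bound. The choice $f=1$ shows that $\overline\phi_\alpha$ converges weakly in $H^1(S)$, so the bound passes to $\|f\nabla_S\phi_\infty\|^2$. As $f$ is arbitrary, $|\nabla_S\phi_\infty|^2\le1+\varkappa^2-2\varkappa p$ a.e.\ on $S$. The infimum over rational $\varkappa>0$ equals $1-p_+^2$.
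\end{proof}

\begin{proposition}\label{prop-up}
One has $\phi_\infty\ge\varrho(\cdot,W)$.
\end{proposition}

\begin{proof}
Put $\phi:=\varrho(\cdot,W)$. We first make $\phi$ constant along the normals near $S$. For small $\eps>0$, let $\pi_\eps$ be the continuous function that vanishes on $[0,\eps^2]$, is affine on $[\eps^2,\eps]$, and equals $t$ for $t\ge\eps$. Define $\widetilde\phi(s,t):=\phi(s,\pi_\eps(t))$ in the collar, and $\widetilde\phi:=\phi$ elsewhere. Then $|\widetilde\phi-\phi|\le\eps^2$.

Let $b=p_+\chi$, where the cutoff $\chi$ is supported in $[0,\eps^2)$. We have $|\nabla\widetilde\phi|\le1+C\eps$ in $\Omega$, and $|\nabla\widetilde\phi|\le(1+C\eps)|\nabla_S\phi(s)|$ for $t<\eps^2$. Therefore
\[
|\nabla\widetilde\phi|^2\le(1+C\eps)^2(1-b^2)\quad\text{a.e. in }\Omega .
\]
Fix $\theta\in(0,1)$, and take $\eps$ so small that $\theta_1:=\theta(1+C\eps)<1$. Apply \eqref{gs} with $f=e^{\alpha\theta\widetilde\phi}$, and apply \eqref{rough} to $v:=fu_\alpha$. We obtain
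\[
(1-\theta_1^2)\int_\Omega(1-b^2)v^2\,dx\le o(1)\,\|v\|_\Omega^2 .
\]
Let $\Omega':=\{t<\eps^2,\ \phi(s,0)<\eps\}$. The compact set $\{s\in S:\phi(s)\ge\eps\}$ does not meet $W$, so $1-b^2\ge c_\eps>0$ outside $\Omega'$. Hence, for large $\alpha$,
\[
\|v\|_\Omega^2\le2\int_{\Omega'}v^2\,dx\le2e^{2\alpha\eps}.
\]
Since $v=e^{\alpha(\theta\widetilde\phi-\phi_\alpha)}$ and $\phi_\alpha\to\phi_\infty$ uniformly, this forces $\theta\widetilde\phi-\phi_\infty\le\eps$ everywhere. Let $\eps\to0$ and then $\theta\to1$.
\end{proof}

\section{Main results}\label{sec6}

We begin with two explicit consequences of Theorems~\ref{thm-rel} and~\ref{thm-eff}.

\begin{theorem}[Isolated maximum of the coefficient]\label{thm-max}
Let $d\le3$, or let $p$ be tame. Assume that $W=\{s_0\}$, and that in normal coordinates at $s_0$ one has $1-p(x)=(1+o(1))\Theta(x)$ as $x\to0$. Here $\Theta$ is positively homogeneous of degree $\kappa\in(0,4)$, and $\Theta(x)/|x|^\kappa$ lies between two positive constants. Then for fixed $n$,
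\[
E_n(Q_\alpha)=-\alpha^2-\alpha H(s_0)+\big(e_n+o(1)\big)\alpha^{\frac4{\kappa+2}},
\]
where $e_n$ is the $n$-th eigenvalue of $-\Delta+2\Theta$ in $L^2(\RR^m)$.

In particular, let $p\in C^2(S)$ attain its maximum at a single point, where its Hessian has the eigenvalues $-\varkappa_j^2$ with $\varkappa_j>0$. Then $\kappa=2$, and the $e_n$ are the numbers $\sum_j(2n_j+1)\varkappa_j$, $n_j\in\NN\cup\{0\}$, in increasing order.
\end{theorem}

\begin{proof}
Put $\beta:=\alpha^{4/(\kappa+2)}$. We have $1-p\ge c|s-s_0|^\kappa$ on $S$, and $H$ is Lipschitz. Since $\kappa<4$, for each $\eps>0$ we get
\[
\alpha|H-H(s_0)|\le\eps\alpha^2(1-p)+o(\beta).
\]
For $\kappa\le1$ this is immediate. For $\kappa>1$ it follows from Young's inequality, with the error $\cO(\alpha^{(\kappa-2)/(\kappa-1)})$. Thus $\alpha(h_\alpha-H(s_0))\le o(\beta)$. Moreover, up to $o(\beta)$, the operator $L_\alpha+\alpha H(s_0)$ lies between the two operators $D+(2\pm\eps)\alpha^2(1-p)$.

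A fixed partition of unity costs $\cO(1)$. It reduces these operators to Dirichlet problems in a small ball around $s_0$, since the potential is at least $c\alpha^2$ away from $s_0$. In that ball the metric is almost Euclidean and $(1-p)/\Theta$ is almost $1$. The dilation by $\sqrt\beta$ then gives $E_n(L_\alpha)+\alpha H(s_0)=(e_n+o(1))\beta$. So $\ell_n=\cO(\beta)$, and Theorem~\ref{thm-eff} applies.
\end{proof}

\begin{theorem}[Measurable patch of constant mean curvature]\label{thm-patch}
Let $d\ge2$ and $p=\one_\Gamma$, where $\Gamma\subset S$ is any set of positive measure on which $H$ equals a constant $h$. Then
\[
\lim_{\alpha\to+\infty}\big(E_n(Q_\alpha)+\alpha^2+\alpha h\big)=\lambda_n(\Gamma)\in(-\infty,+\infty].
\]
Here $\lambda_n(\Gamma)$ is the $n$-th min-max value of $\|\nabla_Sf\|^2-\frac12\int_S|k|^2f^2$ on the space of those $f\in H^1(S)$ that vanish a.e.\ outside $\Gamma$. It is $+\infty$ if this space has dimension less than $n$.
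\end{theorem}

\begin{proof}
For large $\alpha$ we have $h_\alpha=h$. The forms of $2\alpha K_\alpha+U$ then increase with $\alpha$, and their limit is the stated form plus $c_0\|f\|^2$. By the monotone convergence theorem for closed forms, which allows a limit that is not densely defined \cite{S78}, the inverses converge strongly. They are compact and decreasing, so they converge in norm. Thus $r_n\to\lambda_n(\Gamma)+c_0$, and Theorem~\ref{thm-rel} gives the claim.
\end{proof}

Next we show that the restriction $d\le3$ in \eqref{main} cannot be removed. The construction iterates the perforation with small holes used by Rauch, Taylor \cite{RT} and Cioranescu, Murat \cite{CM}.

\begin{theorem}[Failure of the Schr\"odinger approximation for $d\ge4$]\label{thm-no}
Let $d\ge4$, and let $\Omega$ coincide with the half-space $\{(s,t):t>0\}$ inside the box $(-2,2)^m\times(-1,1)$. There is a compact set $\Gamma\subset S$ of positive measure with the following property. Let $p=\one_\Gamma$, let $c>0$, and let $V_\alpha$ be any real potentials with $\|V_\alpha\|_\infty=\cO(\alpha)$. Then the operators $\Lambda_\alpha:=D+c\alpha^2(1-p)+V_\alpha$ satisfy
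\[
\limsup_{\alpha\to+\infty}\frac{|E_1(Q_\alpha)+\alpha^2-E_1(\Lambda_\alpha)|}{\alpha+|E_1(\Lambda_\alpha)|}>0 .
\]
In particular, \eqref{main} fails.
\end{theorem}

\begin{proof}
\emph{Step 1: one generation of holes.} Divide $Y:=[0,1]^m\subset S$ into $N^m$ equal cubes with centers $s_i$. Let $Z$ be the union of the open balls $B(s_i,\rho)\subset\RR^m$, where $\rho$ is chosen so that $|Z|=\vartheta$. We only use $\vartheta\le\vartheta_0$, with $\vartheta_0<\frac12$ so small that the doubled balls stay inside their cubes. Let $Z^*$ be the union of the doubled balls.

Let $Y'$ be one of the cubes, let $B\subset Y'$ be its ball, and let $\overline f$ be the mean of $f$ over $Y'$. Since $m\ge3$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
\|f-\overline f\|_{L^2(B)}+\sqrt\vartheta\,\|f-\overline f\|_{L^2(Y')}\le2|B|^{\frac1m}\|f-\overline f\|_{L^{\frac{2m}{m-2}}(Y')}\le C\rho\|\nabla f\|_{L^2(Y')}.
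\]
As $\sqrt\vartheta\,\|\overline f\|_{L^2(Y')}=\|\overline f\|_{L^2(B)}$, it follows that
\[
\sqrt\vartheta\,\|f\|_{L^2(Y')}\le\|f\|_{L^2(B)}+C\rho\|\nabla f\|_{L^2(Y')} .
\]
Apply the Cauchy--Schwarz inequality and sum over the cubes. For every $\Gamma\subset Y\setminus Z$ we obtain
\begin{equation}\label{cell}
E_1\big(D+2\alpha^2\one_{S\setminus\Gamma}\big)\ge\frac{2\alpha^2\vartheta}{1+C_1\alpha^2\rho^2},\qquad C_1=C_1(m).
\end{equation}

Fix $\zeta\in C_c^\infty(\RR^d)$ with $0\le\zeta\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $\zeta_N(x):=\sum_i\zeta((x-s_i)/\rho)$. Let $\eta\in C_c^\infty((0,1)^m)$ with $\|\eta\|=1$. If $\vartheta$ is fixed and $N\to\infty$, then by Riemann sums
\begin{equation}\label{riemann}
\int_Z\eta^2\to\vartheta,\qquad\int_{Z^*}\eta^2\to2^m\vartheta,\qquad3\rho\int_\Omega\eta(s)^2|\nabla\zeta_N|^2dx\to C_2\vartheta ,
\end{equation}
where $C_2>0$ depends only on $\zeta$.

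In the same limit, $\one_{Y\setminus Z}\to(1-\vartheta)\one_Y$ weakly-$*$ in $L^\infty(S)$. The trace map $H^1(\Omega)\to L^2(S)$ is compact, so for fixed $\alpha$ the first Robin eigenvalue converges along with the coefficient. By \eqref{rough} and monotonicity in $p$, for large $N$ and every $\Gamma\subset Y\setminus Z$ we have
\begin{equation}\label{weak}
E_1(Q_\alpha)\ge-(1-\vartheta)^2\alpha^2-C\alpha .
\end{equation}

\emph{Step 2: the set $\Gamma$.} Fix $a>0$ with $aC_1C_2<1$. We choose sets $Z_j$, with parameters $\vartheta_j,N_j,\rho_j$, by induction on $j\ge1$:
\begin{itemize}
\item Take $\eta_j\in C_c^\infty((0,1)^m)$ with $\|\eta_j\|=1$ that vanishes on $Z_1,\dots,Z_{j-1}$.
\item Take $\vartheta_j\le2^{-j}\vartheta_0$ with $\vartheta_j\|\eta_i\|_\infty^2\le2^{-j}\vartheta_i$ for all $i<j$.
\item Take $\beta_j$ with $\beta_j\vartheta_j\ge j(1+\|\nabla\eta_j\|^2)$.
\item Take $N_j$ so large that $\alpha_j:=a/\rho_j\ge\beta_j$, that \eqref{weak} holds for $\alpha=\beta_j$, and that the three quantities in \eqref{riemann} with $\eta=\eta_j$ are at most $1+1/j$ times their limits.
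\end{itemize}
The set $\Gamma:=Y\setminus\bigcup_jZ_j$ is compact, and $|\Gamma|>\frac12$. The later generations contribute $\sum_{i>j}\int_{Z_i}\eta_j^2\le2^{-j}\vartheta_j$. For $\alpha\in\{\beta_j,\alpha_j\}$, both $\alpha$ and $\|\nabla\eta_j\|^2$ are $o(\alpha^2\vartheta_j)$ as $j\to\infty$. In particular $V_\alpha$ is negligible.

\emph{Step 3: the case $c<2$.} Let $\alpha=\beta_j$. The test function $\eta_j$ gives $|E_1(\Lambda_\alpha)|\le(c+o(1))\alpha^2\vartheta_j$. On the other hand, \eqref{weak} gives $E_1(Q_\alpha)+\alpha^2\ge(2-o(1))\alpha^2\vartheta_j$. This proves the claim.

\emph{Step 4: the case $c\ge2$.} Let $\alpha=\alpha_j$. By \eqref{cell},
\[
E_1(\Lambda_\alpha)\ge\big(1-o(1)\big)\frac{2\alpha^2\vartheta_j}{1+C_1a^2}.
\]
For $Q_\alpha$ we use the test function $u:=e^{-\alpha t}w$, where
\[
w:=\chi(t)\,\eta_j(s)\,(1-\eps\zeta_{N_j}),\qquad\eps:=\frac a{a+C_2},
\]
and $\chi$ is a fixed cutoff supported in $[0,1)$. Then $2\alpha\|u\|_\Omega^2\ge1-o(1)$. The boundary is flat on the support of $u$, so \eqref{subst} gives
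\begin{align*}
q_\alpha(u)+\alpha^2\|u\|_\Omega^2&=\int_\Omega e^{-2\alpha t}|\nabla w|^2dx+\alpha\int_{S\setminus\Gamma}w^2ds\\
&\le2\eps^2\int_\Omega\eta_j^2|\nabla\zeta_{N_j}|^2dx+\alpha(1-\eps)^2\int_{Z_j}\eta_j^2\,ds+o(\alpha\vartheta_j)\\
&\le\alpha\vartheta_j\Big(\frac{C_2\eps^2}a+(1-\eps)^2+o(1)\Big)=\alpha\vartheta_j\Big(\frac1{1+a/C_2}+o(1)\Big).
\end{align*}
Hence $E_1(Q_\alpha)+\alpha^2\le(1+o(1))\,2\alpha^2\vartheta_j/(1+a/C_2)$. Since $a/C_2>C_1a^2$, the claim follows.
\end{proof}

Step 3 does not use $m\ge3$. It shows that in every dimension the frozen-coefficient potential $\alpha^2(1-p^2)$, which corresponds to $c=1$, can give a wrong result.

We finish with the exponentially small effects.

\begin{theorem}[Decay and tunneling]\label{thm-tun}
Let $d\ge2$ and $p\in L^\infty(S)$. Assume one of the following.
\begin{enumerate}
\item[(i)] Single well: $\varrho$ vanishes on $W\times W$.
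\item[(ii)] Symmetric double well: $\Omega$ and $p$ are invariant under an isometric involution $\iota$ of $\RR^d$, the set $W$ is the disjoint union of compact sets $W_1$ and $W_2=\iota W_1$, and $\varrho$ vanishes on $W_1\times W_1$.
\end{enumerate}
Then $-\alpha^{-1}\log u_\alpha\to\varrho(\cdot,W)$ uniformly on $\overline\Omega$. In case {\rm(ii)} one has, in addition,
\[
\lim_{\alpha\to+\infty}-\frac1\alpha\log\big(E_2(Q_\alpha)-E_1(Q_\alpha)\big)=\varrho_{12}:=\varrho(W_1,W_2)>0 .
\]
\end{theorem}

\begin{proof}
Put $\phi:=\varrho(\cdot,W)$, and let $\phi_\infty$ be a limit from Lemma~\ref{lem-comp}. It vanishes at some point $x_0$. By Proposition~\ref{prop-up}, $\varrho(x_0,w)=0$ for some $w\in W$. By Proposition~\ref{prop-low}, $\phi_\infty(w)=0$. In case (ii) the ground state is simple, so $\phi_\infty\circ\iota=\phi_\infty$. In both cases Proposition~\ref{prop-low} thus shows that $\phi_\infty$ vanishes on all of $W$, and then that $\phi_\infty\le\phi$. So $\phi_\infty=\phi$, which proves the first claim.

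Now assume (ii). Pick $y_i\in W_i$ and put $\varrho_i:=\varrho(\cdot,y_i)$, so that $\phi=\min\{\varrho_1,\varrho_2\}$. Take a smooth function equal to $0$ near $W_1$ and to $1$ near $W_2$. A small multiple of it belongs to $\cA$, so $\varrho_{12}>0$. Let $0<\eps<\varrho_{12}$, and write $g_\alpha:=E_2(Q_\alpha)-E_1(Q_\alpha)$.

\emph{Upper bound for the gap.} Let $f$ be the function $(\varrho_1-\varrho_2)/\eps$ truncated at the levels $\pm1$. It is odd under $\iota$, so $u_\alpha f$ is orthogonal to $u_\alpha$. On the set $\{|f|<1\}$ we have $\phi\ge(\varrho_{12}-\eps)/2$, because $\varrho_1+\varrho_2\ge\varrho_{12}$. Hence $\|u_\alpha f\|_\Omega\to1$, and \eqref{gs} gives
\[
g_\alpha\le C\eps^{-2}e^{-\alpha(\varrho_{12}-\eps-o(1))}.
\]

\emph{Lower bound for the gap.} We first show that $\{\phi<r\}$ is connected for every $r>\varrho_{12}/2$. Let $O_i:=\{\varrho_i<r\}$. Suppose that $O_i$ has a component $O'$ not containing $y_i$. Then the function $(r-\varrho_i)_+\one_{O_i\setminus O'}$ belongs to $\cA$. It equals $r$ at $y_i$ and $0$ on $O'$, so $\varrho_i\ge r$ on $O'$, which is absurd. Thus each $O_i$ is connected. If $O_1$ and $O_2$ were disjoint, then $(r-\varrho_1)_+-(r-\varrho_2)_+$ would belong to $\cA$ and would give $\varrho_{12}\ge2r$. So they intersect, and their union $\{\phi<r\}$ is connected.

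We conclude by a chaining argument, as in \cite{HKS}. Cover $\overline\Omega$ by finitely many relatively open sets $B_0\ni y_1,B_1,\dots$ such that each $B_j\cap\Omega$ is a connected Lipschitz domain and the oscillation of $\phi$ on $B_j$ is at most $\eps$. Put
\[
a_j:=\inf_{B_j}\phi,\qquad\tau_j:=\max\{a_j,\varrho_{12}/2\}+\eps .
\]
The connected set $\{\phi<\tau_j\}$ meets both $B_0$ and $B_j$. So these two sets are joined by a chain of overlapping sets of the cover on which $\phi\le\tau_j+\eps$.

Let $v$ be a normalized eigenfunction for $E_2(Q_\alpha)$, orthogonal to $u_\alpha$. Put $f:=v/u_\alpha$, and let $\overline f$ be the mean of $f$ over $B_0$. By \eqref{gs} we have $\int_\Omega u_\alpha^2|\nabla f|^2=g_\alpha$. The Poincar\'e inequality along the chain, whose constant does not depend on $\alpha$, gives
\[
\int_{B_j}u_\alpha^2|f-\overline f|^2dx\le C_\eps\,e^{-2\alpha(a_j-o(1))}\,e^{2\alpha(\tau_j+\eps+o(1))}g_\alpha\le C_\eps\,e^{\alpha(\varrho_{12}+4\eps+o(1))}g_\alpha .
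\]
The sum of the left-hand sides over $j$ is at least $\|v-\overline fu_\alpha\|_\Omega^2\ge1$. Since $\eps$ is arbitrary, the theorem is proved.
\end{proof}

For example, let $p$ be the indicator function of two symmetric connected open patches with disjoint closures. Then $\varrho_{12}$ is the length of the shortest path in $\overline\Omega$ between their closures. Shortcuts also occur for smooth coefficients. Let $\Omega$ be the unit disk, and let $p\ge0$ be smooth and symmetric, with non-degenerate maxima at $\pm(1,0)$. Suppose that $p$ vanishes outside the two arcs of length $2\eps$ centered at these points. Then $\varrho_{12}\le2$, while the tunneling rate of $L_\alpha$ given by \cite{S84,HS} is at least $\sqrt2\,(\pi-2\eps)$. So, in contrast with the case $p\equiv1$ in \cite{HKR}, the boundary operator describes the eigenvalues but underestimates their splitting by an exponentially large factor.

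\end{document}
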